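# A short direct proof of the uniform Yau–Tian–Donaldson theorem for singular log Fano pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Tian and Wang proved that the Mabuchi functional of a uniformly K-stable log Fano pair, with arbitrary klt singularities, is proper on the space of finite energy potentials. We give a short direct proof. We cut a potential off at a depth proportional to its entropy, and compare its energy with a Gram determinant on one fixed space of sections. The proof needs no geodesic rays, non-Archimedean pluripotential theory, valuative theory of plurisubharmonic singularities, strong openness, or Demailly–Kollár semicontinuity.

## 1. Introduction

### 1.1. The theorem

Let $(X,D)$ be a log Fano pair of dimension $n\ge1$. This means that $X$ is a normal complex projective variety, $D$ is an effective $\mathbb Q$-divisor, $(X,D)$ is klt, and $L=-(K_X+D)$ is ample.

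Fix any smooth Hermitian metric $h$ on $L$ whose curvature $\omega\in c_1(L)$ is Kähler. Put $V=L^n$ and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $\mu$ be the adapted probability measure of $h$. Up to a normalizing constant, it equals $(i^{rn^2}\sigma\wedge\bar\sigma)^{1/r}|\sigma^{-1}|_h^{2/r}$, where $\sigma$ is a local generator of a Cartier multiple $r(K_X+D)$.

For an $\omega$-psh function $u$, write $\omega_u=\omega+dd^cu$, and let $\mathrm{MA}(u)=V^{-1}\omega_u^n$ be the non-pluripolar Monge–Ampère measure. The space $\mathcal E^1$ consists of those $u$ for which $\mathrm{MA}(u)$ has mass one and $\int|u|\,\mathrm{MA}(u)<\infty$. On $\mathcal E^1$ set

$$E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int u\,\omega_u^j\wedge\omega^{n-j},$$

$$J(u)=\int u\,\mathrm{MA}(0)-E(u),\qquad (I-J)(u)=E(u)-\int u\,\mathrm{MA}(u).$$

The entropy of a probability measure $\nu$ is $H(\nu)=\int\log(d\nu/d\mu)\,d\nu\in[0,\infty]$. It is $\infty$ if $\nu$ is not absolutely continuous with respect to $\mu$. The Mabuchi functional is

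$$M(u)=H(\mathrm{MA}(u))-(I-J)(u).$$

These functionals agree with those of [LTW] up to a common positive factor and an additive constant in $M$.

**Theorem 1** (Li–Tian–Wang [LTW, Theorem 1.1]). *If $(X,D)$ is uniformly K-stable, then there are constants $\gamma>0$ and $C$ such that $M\ge\gamma J-C$ on $\mathcal E^1$.*

For a prime divisor $F$ over $X$, let $A(F)$ be its log discrepancy with respect to $(X,D)$. Put

$$S(F)=\frac1V\int_0^\infty\operatorname{vol}(L-xF)\,dx,\qquad \delta=\inf_F\frac{A(F)}{S(F)}.$$

As in [LTW] and [DZ1], uniform K-stability enters only through Fujita's algebraic criterion [F1, F2]: *$(X,D)$ is uniformly K-stable if and only if $\delta>1$.* We prove the following inequality.

**Theorem 2.** *For every log Fano pair and every $0<\lambda<\delta$, there is a constant $C$ such that*

$$H(\mathrm{MA}(u))\ge\lambda\,(I-J)(u)-C\qquad\text{for all }u\in\mathcal E^1 .$$

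Since $I-J\ge J/n$, Theorem 1 follows, with any $0<\gamma<(\delta-1)/n$.

### 1.2. Previous proofs

- **Li–Tian–Wang** [LTW] perturb the argument that Berman–Boucksom–Jonsson [BBJ] gave for smooth $X$. They prove a convexity property of $M$ on the singular variety, construct a destabilizing geodesic ray, and approximate it by test configurations for perturbed polarizations on a resolution. They then pass to the limit in non-Archimedean functionals. Li [Li] extended this method to pairs with automorphisms.

- **Darvas–Zhang** [DZ1, §6.1] gave the simplest previous proof that I know of for singular $X$. It also argues by contradiction with a ray. It uses convexity of the Ding functional, the Ross–Witt Nyström correspondence in big classes, relative pluripotential theory, the valuative criterion for integrability of psh weights, and the Guan–Zhou strong openness theorem.

- In 2026, **Darvas–Zhang** [DZ2] proved Demailly–Kollár continuity on klt pairs, using Ohsawa–Takegoshi extension from slices. Combining it with the theory of rays in [DZ1], they showed that $\delta$ is the optimal Moser–Trudinger exponent, even for big classes. That result implies Theorem 2.

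- For **smooth** $X$, **Zhang** [Z] gave a short direct proof by quantization, building on Rubinstein–Tian–Zhang [RTZ]. It uses the uniform asymptotics of the Bergman kernel and the Demailly–Kollár theorem. The singular case is listed in [Z] as a direction for further work.

### 1.3. What is new

Theorems 1 and 2 are therefore known. The contribution of this paper is the proof, which treats all log Fano pairs with an argument about as short as Zhang's smooth one. It consists of three estimates. In them, $E_m$ is a normalized logarithmic Gram determinant on $H^0(X,mL)$.

1. If $v$ is $\omega$-psh and $-T\le v\le0$, then $E(v)\le E_m(v)+\varepsilon_mT$, where $\varepsilon_m\to0$ (Proposition 5).
2. The integrals attached to orthonormal bases of $H^0(X,mL)$ are uniformly bounded (Proposition 6). This bounds $E_m$ in terms of entropy.
3. Cutting $u$ off at a depth of order $R(H+1)$, where $H=H(\mathrm{MA}(u))$, costs at most a constant times $R^{-1/n}(H+1)$ (Proposition 7).

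The main new point is the combination of (1) and (3). The error $\varepsilon_mT$ is not controlled by the energy, but after truncation it is a small multiple of $H+1$ and can be absorbed. So we need no Bergman kernel asymptotics near the singularities, and the mean value inequality suffices.

The second new point is that (2) follows from Dini's theorem and the convexity already used in (1). This removes the need for a Demailly–Kollár theorem.

Apart from the basic pluripotential theory listed in §2.2, the only analytic theorem we use is positivity of direct images. Its rank one case is the convexity of the Ding functional, which [LTW] and [DZ1] also use. None of the other tools named in §1.2 is needed, and every result we quote predates [LTW].

Several ideas are borrowed.

- The quantization scheme is from [RTZ, Z], and basis divisors are from [FO]. A related use of entropy appears in [Be2].
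- The comparison of $E$ with $E_m$ along a geodesic appears in [BB, BF, Z].
- Lemma 4 is the local argument of [Be1].
- Applying positivity of direct images to $\max(\psi,-t)$ comes from Berndtsson's proof of the openness conjecture [Bn3].
- Proposition 7 is a relative of the entropy estimates in [DGL]. Its proof uses an auxiliary Monge–Ampère equation, in the spirit of [CC, GPT].

## 2. Standard tools

Throughout, $m$ runs over the positive multiples of a fixed integer $r$ such that $rL$ is Cartier.

### 2.1. A resolution

Fix a projective log resolution $p:Y\to X$ of $(X,D)$. We lift $L,h,\omega,\mu$ to $Y$ without changing notation. Then $\omega$ is a smooth semipositive form of volume $V>0$. Since $X$ is normal, the $\omega$-psh functions on $X$ and on $Y$ are the same, and so are the functionals above [BBEGZ, §1]. From now on we work on $Y$.

Write $K_Y+B=p^*(K_X+D)$, and put $G=-\lfloor B\rfloor$ and $\Delta=B+G$. Since the pair is klt and $D\ge0$, the divisor $G$ is effective and exceptional. The divisor $\Delta$ has simple normal crossings and coefficients $d_j\in[0,1)$.

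Let $s_G$ be the canonical section of $\mathcal O_Y(G)$. The definition of $\mu$ says that

$$\mu=|s_G|^2e^{-\chi},\tag{1}$$

where $e^{-\chi}$ is a singular metric on $G-K_Y\sim_{\mathbb Q}L+\Delta$ with curvature $\omega+[\Delta]\ge0$. Locally, $e^{-\chi}$ is a smooth positive function times $\prod|z_j|^{-2d_j}$. In particular it is locally integrable, and locally bounded below by a positive constant.

Since $G$ is effective and exceptional and $X$ is normal,

$$H^0(Y,mL+G)=s_G\cdot H^0(X,mL).\tag{2}$$

### 2.2. Quoted results

A *psh path* is a family $(v_t)$ of bounded $\omega$-psh functions, indexed by a closed interval, with two properties. It is continuous in the supremum norm, and $(y,\tau)\mapsto v_{\operatorname{Re}\tau}(y)$ is $\omega$-psh on the product of $Y$ with the corresponding open strip.

Besides Fujita's criterion, we use the following results.

**(A) Basis divisors** [BJ, Corollaries 2.10 and 3.6]. For each $\epsilon>0$ and all large $m$, every basis $s_1,\dots,s_N$ of $H^0(X,mL)$ and every prime divisor $F$ over $X$ satisfy

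$$\frac1{mN}\sum_i\operatorname{ord}_F(s_i)\le(1+\epsilon)S(F).$$

**(B) Positivity of direct images** ([Bn1]; for singular metrics, [PT, §§2.2 and 3.3] or [HPS, Theorem 21.1]). Let $Q$ be a line bundle on $Y$ with $H^0(Y,K_Y+Q)\neq0$, and let $U\subset\mathbb C$ be a domain. Let $e^{-\Phi}$ be a locally integrable singular metric with semipositive curvature on the pullback of $Q$ to $Y\times U$. Then the fibrewise $L^2$ metric on $H^0(Y,K_Y+Q)\times U$ is Griffiths semipositive. In particular, $-\log\det$ of its Gram matrix in a fixed basis agrees almost everywhere with a subharmonic function on $U$.

**(P1) Energy** [BBEGZ, §1]. The functional $E$ is increasing, and $0\le J\le n(I-J)$ on $\mathcal E^1$.

**(P2) Bounded geodesic segments** ([Bn2, §2.2] and [BBGZ, Proposition 6.2]). If $v$ is $\omega$-psh and $-T\le v\le0$, there is a psh path $(v_t)_{0\le t\le1}$ from $0$ to $v$ with

$$-tT\le v_t\le0,\qquad E(v_t)=tE(v).$$

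It is the upper envelope of the psh paths from $0$ to $v$. The two bounds come from the competitor $\max(v,-tT)$ and from convexity in $t$.

**(P3) Skoda–Tian estimate** [BBEGZ, Proposition 1.4]. There are $\alpha>0$ and $C$ such that $\int e^{-\alpha w}d\mu\le C$ for all $\omega$-psh $w$ with $\sup w=0$.

**(P4) Monge–Ampère equations and comparison** [BEGZ, Theorem A and Corollary 2.3]. Every probability measure that puts no mass on pluripolar sets equals $\mathrm{MA}(w)$ for some $\omega$-psh $w$ with $\sup w=0$. If $u\in\mathcal E^1$ and $w$ is $\omega$-psh, then

$$\int_{\{u<w\}}\mathrm{MA}(w)\le\int_{\{u<w\}}\mathrm{MA}(u).$$

### 2.3. Entropy

Let $\nu$ be a probability measure with $H(\nu)<\infty$, and let $f$ be nonnegative or $\nu$-integrable. Jensen's inequality, applied to $f-\log(d\nu/d\mu)$, gives

$$\int f\,d\nu\le H(\nu)+\log\int e^f\,d\mu.\tag{3}$$

Take $f=-\alpha w$ and use (P3). We obtain a constant $C_0>0$, independent of $\nu$, such that

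$$\int(-w)\,d\nu\le C_0\,(H(\nu)+1)\qquad\text{for all $\omega$-psh $w$ with }\sup w=0.\tag{4}$$

In particular, every $\omega$-psh function is $\nu$-integrable.

## 3. Gram determinants

Let $m$ be large and put $N=N_m=\dim H^0(X,mL)$, so that $N_m\sim Vm^n/n!$. We write $|s|$ for the pointwise norm of a section with respect to $h^m$. A bounded $\omega$-psh function $v$ defines a Hermitian norm on $H^0(X,mL)$ by

$$\|s\|_v^2=\int|s|^2e^{-mv}\,d\mu .$$

The word *orthonormal* always refers to $\|\cdot\|_0$. Let $\Gamma(v)$ be the Gram matrix of $\|\cdot\|_v$ in an orthonormal basis $s_1,\dots,s_N$. Set

$$E_m(v)=-\frac1{mN}\log\det\Gamma(v),\qquad \rho_m=\sum_i|s_i|^2,\qquad \beta_m=\frac{\rho_m}{N}\,\mu .$$

These three objects do not depend on the orthonormal basis. We have $E_m(0)=0$, the measure $\beta_m$ has mass one, and

$$\frac1N\operatorname{tr}\Gamma(v)=\int e^{-mv}\,d\beta_m.\tag{5}$$

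**Lemma 3.** *$E_m$ is convex along psh paths.*

*Proof.* Let $(v_t)$ be a psh path. Apply (B) to $Q=mL+G-K_Y$ with the metric $h^me^{-mv_{\operatorname{Re}\tau}}e^{-\chi}$, which is semipositively curved and locally integrable. By (1) and (2), the $L^2$ norm on $H^0(Y,K_Y+Q)$ is identified with $\|\cdot\|_{v_{\operatorname{Re}\tau}}$. The function $\tau\mapsto E_m(v_{\operatorname{Re}\tau})$ is continuous, so by (B) it is subharmonic. It depends only on $\operatorname{Re}\tau$, so it is convex. ∎

### 3.1. Comparing $E$ with $E_m$

Let $\varepsilon_m$ be the total mass of the positive part of $\beta_m-\mathrm{MA}(0)$.

**Lemma 4.** *$\varepsilon_m\to0$ as $m\to\infty$.*

*Proof.* We use the identity $\rho_m(y)=\max\{|s(y)|^2:\|s\|_0=1\}$. Let $\|s\|_0=1$, and write $d\ell$ for Lebesgue measure in local coordinates.

*An integrable majorant.* Cover $Y$ by finitely many coordinate balls, each relatively compact in a chart on which the bundles are trivialized. Let $y$ lie in one of these balls. After multiplying the frame of $rL$ by the exponential of an affine function, we have $h=e^{-\phi}$ with $|\phi(z)|\le C|z-y|^2$.

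Let the holomorphic function $f$ represent $s\,s_G$. By (1) and the mean value inequality, for large $m$,

$$1\ge\int_{|z-y|<m^{-1/2}}|f|^2e^{-m\phi-\chi}\,d\ell\ge C^{-1}m^{-n}|f(y)|^2 .$$

The constants do not depend on $y$, $s$ or $m$. Hence $\rho_m|s_G|^2\le Cm^n$, and so $\beta_m\le Ce^{-\chi}d\ell$ on each ball. This majorant is integrable.

*A sharp bound almost everywhere.* Let $y$ lie outside the exceptional locus and the support of $B$. Near $y$, the form $\omega$ is Kähler. Choose coordinates centred at $y$ and a frame such that $\phi=|z|^2+O(|z|^3)$. Write $\mu=g\,d\ell$, with $g$ smooth and positive.

On the ball $|z|<m^{-2/5}$ we have $m\phi=m|z|^2+o(1)$. The mean value inequality on spheres gives, uniformly in $s$,

$$1\ge(1-o(1))\,g(y)\,|s(y)|^2\int_{|z|<m^{-2/5}}e^{-m|z|^2}d\ell=(1-o(1))\,g(y)\,|s(y)|^2\Big(\frac\pi m\Big)^n .$$

Thus $\limsup_m\rho_m(y)g(y)/N_m\le n!/(V\pi^n)$. The right side is the density of $\mathrm{MA}(0)$ at $y$.

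So the density of $(\beta_m-\mathrm{MA}(0))^+$ tends to zero almost everywhere. The lemma follows by dominated convergence. ∎

**Proposition 5.** *If $v$ is $\omega$-psh and $-T\le v\le0$, then $E(v)\le E_m(v)+\varepsilon_mT$.*

*Proof.* Let $(v_t)$ be the path in (P2). With $m$ and $T$ fixed and $t\downarrow0$,

$$
\begin{aligned}
tE_m(v)&\ge E_m(v_t) &&\text{by Lemma 3}\\
&\ge-\frac1m\log\int e^{-mv_t}\,d\beta_m &&\text{by (5) and }(\det\Gamma)^{1/N}\le\tfrac1N\operatorname{tr}\Gamma\\
&=\int v_t\,d\beta_m+O(t^2) &&\text{since }|v_t|\le tT\\
&\ge\int v_t\,\mathrm{MA}(0)-tT\varepsilon_m+O(t^2) &&\text{since }-tT\le v_t\le0\\
&\ge tE(v)-tT\varepsilon_m+O(t^2) &&\text{since }J(v_t)\ge0\text{ and }E(v_t)=tE(v).
\end{aligned}
$$

Divide by $t$ and let $t\downarrow0$. ∎

### 3.2. Uniform integrability

For a basis $\mathbf s=(s_1,\dots,s_N)$ of $H^0(X,mL)$, define the $\omega$-psh function

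$$\psi_{\mathbf s}=\frac1{mN}\sum_i\log|s_i|^2 .$$

**Proposition 6.** *Let $0<\kappa<\delta$. For every large $m$ there is a constant $C_m$ such that*

$$\log\int e^{-\kappa\psi_{\mathbf s}}\,d\mu\le C_m\qquad\text{for all orthonormal bases }\mathbf s .$$

*Proof.* Fix $c\in(\kappa,\delta)$. Take $m\ge c$ so large that $mL$ is base point free and, by (A),

$$\frac c{mN}\sum_i\operatorname{ord}_F(s_i)<A(F)$$

for all bases $\mathbf s$ and all $F$. On a log resolution of $D$ and the divisors of the $s_i$, the measure $e^{-c\psi_{\mathbf s}}\mu$ then has density locally comparable to $\prod|z_j|^{2a_j}$ with all $a_j>-1$. Hence

$$\int e^{-c\psi_{\mathbf s}}\,d\mu<\infty\qquad\text{for each basis }\mathbf s.\tag{6}$$

It remains to prove uniformity. Put $b=\frac1m\log\max\rho_m$, so that $\psi_{\mathbf s}\le b$ for every orthonormal $\mathbf s$. For $t\ge0$ define

$$v_{\mathbf s,t}=\frac cm\max(\psi_{\mathbf s}-b,\,-t),\qquad f_{\mathbf s}(t)=\log\det\Gamma(v_{\mathbf s,t}).$$

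Since $\omega\ge0$ and $c\le m$, the family $(v_{\mathbf s,t})_{t\ge0}$ is a psh path, and it starts at $0$. Since $v_{\mathbf s,t}\le0$, all eigenvalues of $\Gamma(v_{\mathbf s,t})$ are at least $1$.

Thus $f_{\mathbf s}\ge0$ and $f_{\mathbf s}(0)=0$. The function $f_{\mathbf s}$ is concave by Lemma 3 and bounded by (6). Therefore $f_{\mathbf s}(t)/t$ decreases to $0$ as $t\to\infty$.

For fixed $t$, the function $v_{\mathbf s,t}(y)$ is jointly continuous in $(\mathbf s,y)$, so $f_{\mathbf s}(t)$ is continuous in $\mathbf s$. The orthonormal bases form a compact set, so by Dini's theorem $f_{\mathbf s}(t)/t\to0$ uniformly. With $\eta=(c-\kappa)/2$, there is therefore a $t_0$ such that $f_{\mathbf s}(t)\le\eta t$ for all $t\ge t_0$ and all orthonormal $\mathbf s$.

A Hermitian matrix whose eigenvalues are all at least $1$ satisfies $\frac1N\operatorname{tr}\Gamma\le\det\Gamma$. So (5) gives, for $t\ge t_0$,

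$$e^{ct}\,\beta_m\{\psi_{\mathbf s}<b-t\}\le\int e^{-mv_{\mathbf s,t}}\,d\beta_m\le e^{f_{\mathbf s}(t)}\le e^{\eta t}.$$

Since $mL$ is base point free, $\min\rho_m>0$, and so $\mu\le C\beta_m$ for some $C$ depending on $m$. Hence $\mu\{\psi_{\mathbf s}<b-t\}\le Ce^{-(\kappa+\eta)t}$ for $t\ge t_0$. It follows that

$$\int e^{-\kappa(\psi_{\mathbf s}-b)}\,d\mu=1+\kappa\int_0^\infty e^{\kappa t}\,\mu\{\psi_{\mathbf s}<b-t\}\,dt$$

is bounded independently of $\mathbf s$. ∎

## 4. Truncation at the scale of the entropy

**Proposition 7.** *Let $u\in\mathcal E^1$ with $\sup u=0$, and suppose that $\nu=\mathrm{MA}(u)$ has finite entropy. Put $\Lambda=C_0(H(\nu)+1)$, with $C_0$ as in (4). Let $R\ge1$, $T=2R\Lambda$ and $v=\max(u,-T)$. Then*

$$\int(v-u)\,d\nu\le R^{-1/n}\Lambda .$$

*Proof.* Let $a=\nu\{u<-T\}$. If $a=0$ there is nothing to prove, so assume $a>0$. Applying (4) to $u$ gives $a\le\Lambda/T=1/(2R)$. Hence

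$$\theta:=(2a)^{1/n}\le R^{-1/n}\le1 .$$

By (P4), there is an $\omega$-psh function $w$ with

$$\mathrm{MA}(w)=a^{-1}\mathbf 1_{\{u<-T\}}\,\nu,\qquad \sup w=0 .$$

Put $w'=\theta w-T$. Since $\omega_{w'}=\theta\omega_w+(1-\theta)\omega$, the function $w'$ is $\omega$-psh, and

$$\mathrm{MA}(w')\ge\theta^n\,\mathrm{MA}(w)=2\cdot\mathbf 1_{\{u<-T\}}\,\nu .$$

The set $\Omega=\{u<w'\}$ is contained in $\{u<-T\}$, because $w\le0$. The comparison principle in (P4) now gives

$$2\nu(\Omega)\le\int_\Omega\mathrm{MA}(w')\le\int_\Omega\mathrm{MA}(u)=\nu(\Omega).$$

Thus $\nu(\Omega)=0$. So $\nu$-almost everywhere we have $u\ge\theta w-T$, and therefore

$$v-u=\max(0,-T-u)\le-\theta w .$$

Integrating and applying (4) to $w$, we get $\int(v-u)\,d\nu\le\theta\Lambda\le R^{-1/n}\Lambda$. ∎

## 5. Proof of the theorems

*Proof of Theorem 2.* We first fix the parameters. Choose $\kappa\in(\lambda,\delta)$. Then choose $R\ge1$ large, and then $m$ large, so that Proposition 6 applies and

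$$\frac1\kappa+\frac1m+C_0\big(R^{-1/n}+2R\,\varepsilon_m\big)\le\frac1\lambda .\tag{7}$$

This is possible by Lemma 4. None of these choices depends on $u$.

Let $u\in\mathcal E^1$, $\nu=\mathrm{MA}(u)$ and $H=H(\nu)$. We may assume $H<\infty$. Both sides of the desired inequality are unchanged when a constant is added to $u$, so we may also assume $\sup u=0$. Define $\Lambda$, $T$ and $v=\max(u,-T)$ as in Proposition 7.

Choose an orthonormal basis $\mathbf s$ that is also orthogonal for $\|\cdot\|_v$. Then

$$\sum_i\log\|s_i\|_v^2=\log\det\Gamma(v)=-mN\,E_m(v).$$

Apply (3) to each of the $\nu$-integrable functions $\log|s_i|^2-mv$:

$$\int\big(\log|s_i|^2-mv\big)\,d\nu\le H+\log\|s_i\|_v^2 .$$

Summing over $i$ and dividing by $mN$ gives

$$E_m(v)-\int v\,d\nu\le\frac Hm-\int\psi_{\mathbf s}\,d\nu .$$

Apply (3) once more, to $-\kappa\psi_{\mathbf s}$. By Proposition 6, $-\kappa\int\psi_{\mathbf s}\,d\nu\le H+C_m$. Hence

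$$E_m(v)-\int v\,d\nu\le\Big(\frac1\kappa+\frac1m\Big)H+\frac{C_m}\kappa .\tag{8}$$

Since $u\le v$, we have $E(u)\le E(v)$. Combining Proposition 5, inequality (8) and Proposition 7, we obtain

$$
\begin{aligned}
(I-J)(u)&\le\big(E(v)-E_m(v)\big)+\Big(E_m(v)-\int v\,d\nu\Big)+\int(v-u)\,d\nu\\
&\le2R\,\varepsilon_m\Lambda+\Big(\frac1\kappa+\frac1m\Big)H+\frac{C_m}\kappa+R^{-1/n}\Lambda\\
&\le\frac{H+1}\lambda+\frac{C_m}\kappa .
\end{aligned}
$$

The last step uses $\Lambda=C_0(H+1)$ and (7). This proves Theorem 2 with $C=1+\lambda C_m/\kappa$. ∎

*Proof of Theorem 1.* By Fujita's criterion, $\delta>1$. Choose $\lambda\in(1,\delta)$. By Theorem 2 and (P1), every $u\in\mathcal E^1$ satisfies

$$M(u)\ge(\lambda-1)(I-J)(u)-C\ge\frac{\lambda-1}{n}\,J(u)-C .\qquad∎$$

As in [LTW], the variational existence theorem of [BBEGZ, §4] then shows that every uniformly K-stable log Fano pair admits a Kähler–Einstein metric.
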